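\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\dist}{\operatorname{dist}}

\title{Accuracy of the Filtering Distribution for Chaotic Dynamical Systems Observed at Arbitrarily Long Time Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

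\begin{abstract}
A deterministic dissipative system is observed through a fixed finite-rank operator $P$, with small additive noise of size $\epsilon$, every $h$ units of time. For the standard chaotic models, known guarantees of long-time filter accuracy require $h$ to be small or the rank of $P$ to grow with $h$. We remove this restriction. For an analytic semiflow on a Hilbert space, and a signal whose statistics are described by an ergodic measure, observability and detectability in continuous time imply that the filtering distribution concentrates around the signal at rate $\epsilon$ for all but countably many $h>0$. No hyperbolicity is assumed. In particular, for the two-dimensional Navier--Stokes equation, the Fourier modes that suffice for frequent observations also suffice for arbitrarily rare ones. If the measure is weakly mixing and its non-negative Lyapunov exponents are simple, no value of $h$ is exceptional. This covers the classical Lorenz attractor observed through its first coordinate. For that attractor we also prove a mean-square bound of order $\epsilon^2$, for every prior in its basin and every $h$ outside a closed countable set.
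\end{abstract}

\section{Introduction}

Data assimilation combines a dynamical model with noisy measurements to estimate a state that cannot be measured in full. When the model is chaotic, errors grow between measurements and are reduced at each measurement. The outcome of this competition is recorded by the filtering distribution, the conditional law of the present state given the data. A basic question is which measurements make it concentrate near the true state for all large times.

Sanz-Alonso and Stuart \cite{SS} gave a sufficient condition, the squeezing property, under which the long-time mean-square error of the optimal filter is $O(\epsilon^2)$. They verified it for the Lorenz '63 and '96 models and for the two-dimensional Navier--Stokes equation, when the time $h$ between observations is small. The analyses of particular algorithms \cite{HOT,Brett,LSS,LSSS,FMT} also need $h$ to be small in terms of the observed variables. This is natural, because in those analyses each observation must undo the error growth of the preceding interval. The true filter can combine many observations, so it need not obey such a constraint. Paulin, Jasra, Crisan and Beskos \cite{PJCB} exploit this in finite dimensions. They assume that finitely many noise-free samples determine the state, and they verify this for small $h$. In applications $h$ is usually dictated by the instruments. Recent work on infrequent and sparse data \cite{JLRY} aims instead at lengthening a finite predictability horizon.

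We show that the size of $h$ is irrelevant to concentration in the small-noise limit. Our main result, Theorem \ref{thm:main}, holds for every ergodic measure of an analytic dissipative semiflow on a Hilbert space. If the system is observable and detectable in continuous time, then the filter concentrates at rate $\epsilon$ for all $h$ outside a countable set. These hypotheses follow from the squeezing property at a \emph{single} value of $h$, so the theorem applies to all the chaotic models of \cite{SS} with the same observation operators. For weakly mixing measures with simple non-negative exponents the exceptional set is empty. The rate in Theorem \ref{thm:main} is a rate in probability. Theorem \ref{thm:ms} recovers the full mean-square bound of \cite{SS}, for arbitrary priors, near a finite-dimensional invariant set with a hyperbolicity property. Examples show that the exceptional values are present and that ergodicity cannot simply be dropped.

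For linear systems the corresponding statement is the criterion of Kalman, Ho and Narendra \cite{KHN}: sampling can destroy observability only if $h$ resonates with a difference of eigenvalues. For nonlinear systems, observability is known to survive fast sampling \cite{AV}. At slow rates, the embedding theorems of Aeyels, Takens and their successors \cite{Aeyels,Takens,SYC,Robinson,BGS} use a generic observation function. Other results use generic dynamics \cite{NV} or many independently chosen sampling times \cite{Sontag}. Here the dynamics and the observation operator are both prescribed. Only the number $h$ is free, and one parameter is too few for the dimension counts on which those results rest.

Our argument uses the flow direction instead. Suppose that two typical trajectories have the same samples. We shift the first slightly in time, and show that the second can be moved by a comparable amount so that the samples still agree. This produces an invariant vector field. Unless $h$ is resonant, that field must be the generator of the flow, and then the two observed signals agree at all times. The tools are classical: the relatively independent joining \cite{Furstenberg}, the multiplicative ergodic theorem in Hilbert space \cite{Ruelle,LianLu,LianYoung}, and Sard's theorem for analytic functions \cite{Soucek}. The principle that only non-decaying directions have to be controlled by the data is well known; see \cite{GTH} for uniformly hyperbolic systems.

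Section \ref{sec:setup} contains the model and the assumptions. Section \ref{sec:sampling} proves a sampling theorem for noise-free observations. Section \ref{sec:accuracy} establishes filter accuracy. Section \ref{sec:models} treats the Lorenz and Navier--Stokes models, and Section \ref{sec:conclusions} concludes.

\section{Set-up}\label{sec:setup}

Let $\{\Psi_t\}_{t\ge0}$ be a continuous semiflow on a separable real Hilbert space $\cH$, and let $P:\cH\to\R^m$ be bounded and linear. Given $h>0$, put $\Psi=\Psi_h$, and write $x_j=\Psi_{jh}(x)$ for any point $x$. The signal and the observations are
\begin{equation}
v_{j+1}=\Psi(v_j),\quad v_0\sim\mu_0,\qquad y_j=Pv_j+\epsilon w_j,\quad j\ge1 .
\end{equation}
The $w_j$ are i.i.d.\ and independent of $v_0$, with $\E w_1=0$ and $\E|w_1|^2=1$. We assume $\E|v_0|^2<\infty$. With $Y_j=\sigma(y_1,\dots,y_j)$, the filtering distribution and the optimal filter are
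\[
\mu_j=\PP[v_j\in\cdot\,|Y_j],\qquad \widehat v_j=\E[v_j|Y_j].
\]
The following assumption is in force throughout.

\begin{assumption}\label{ass:dyn}\ \\
1. (\textbf{Absorbing ball.}) There are $r_0,r_1>0$ with $|\Psi_t(u)|^2\le e^{-r_1t}|u|^2+r_0$ for all $u$ and all $t\ge0$.\\
2. (\textbf{Regularity.}) The map $(t,u)\mapsto\Psi_t(u)$ is real analytic on $(0,\infty)\times\cH$. For $t>0$, the map $\Psi_t$ is injective and sends bounded sets to relatively compact sets, and each $D\Psi_t(u)$ is injective.
\end{assumption}

There is then a compact global attractor $\cA\subset\{|u|^2\le r_0\}$. It carries every invariant probability measure, and $\Psi_t$ is a flow on it \cite{Temam}. The operators $D\Psi_t(u)$ are compact, being derivatives of a compact map. Cauchy estimates near the compact set $\{1\}\times\cA$ give $|\partial_t^k\Psi_t(x)|\le C^{k+1}k!$ for all $x\in\cA$ and $t\in\R$. Thus orbits in $\cA$ are analytic in time, uniformly. For $x\in\cA$ and an analytic function $G$ on $\cH$ we write
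\[
F(x)=\partial_t\Psi_t(x)|_{t=0},\qquad LG(x)=DG(x)F(x).
\]
By compactness, every analytic map $G$ on $\cH$ satisfies
\begin{equation}\label{eq:taylor}
|G(z)-G(x)-DG(x)(z-x)|\le C_G|z-x|^2,\qquad x,z\in\cA .
\end{equation}
Let $S(x)$ be the space of $a\in\cH$ for which $D\Psi_t(x)a$ decays exponentially as $t\to\infty$. Our conditions on $P$ make no reference to $h$.

\begin{assumption}[on a set $\Gamma\subset\cA$]\label{ass:obs}\ \\
1. (\textbf{Observability.}) If $x,z\in\Gamma$ and $P\Psi_t(x)=P\Psi_t(z)$ for all $t\in\R$, then $x=z$.\\
2. (\textbf{Detectability.}) If $x\in\Gamma$ and $PD\Psi_t(x)a=0$ for all $t>0$, then $a\in S(x)$.
\end{assumption}

We say that a part of this assumption holds $\nu$-a.e.\ if it holds on a Borel set of full $\nu$-measure.

The squeezing property of \cite[Assumption 2.1]{SS}, at an interval $h_0$, provides a bounded operator $\mathsf K$, an equivalent Hilbert norm $V^{1/2}$ and $\alpha<1$ such that
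\begin{equation}\label{eq:squeeze}
V\big((I-\mathsf KP)(\Psi_{h_0}(u)-\Psi_{h_0}(x))\big)\le\alpha V(u-x)
\end{equation}
for all $u,x$ in a neighbourhood of $\cA$.

\begin{lemma}\label{lem:squeeze}
If \eqref{eq:squeeze} holds for one $h_0>0$, then Assumption \ref{ass:obs} holds on $\cA$.
\end{lemma}

\begin{proof}
If two orbits in $\cA$ have the same observations, then $V$ of their difference decreases by the factor $\alpha$ over every time interval of length $h_0$. The difference is bounded on $\R$, so it vanishes. Next take $u=x+sa$ in \eqref{eq:squeeze}, divide by $s^2$ and let $s\to0$. This gives $V((I-\mathsf KP)D\Psi_{h_0}(x)a)\le\alpha V(a)$, which implies detectability.
\end{proof}

The \emph{basin} of an invariant probability measure $\nu$ is the set of $u$ for which $T^{-1}\int_0^T\delta_{\Psi_t(u)}\,dt\to\nu$ weakly. Theorem \ref{thm:main} concerns priors attracted to an ergodic measure, either in law or in this time-averaged sense. It shows that, for non-exceptional $h$, the filtering distribution eventually puts most of its mass within distance $O(\epsilon)$ of the signal.

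\section{Sampling of Noise-Free Observations}\label{sec:sampling}

Throughout this section $\nu$ is an ergodic measure for the flow. We compare the two $\sigma$-algebras on $\cA$
\[
\cF_h=\sigma(P\Psi_{jh}:j\in\Z),\qquad \cF=\sigma(P\Psi_t:t\in\R),
\]
always modulo $\nu$-null sets. Subsection \ref{sub:local} contains a local stability estimate and Subsection \ref{sub:exc} identifies the exceptional intervals. In Subsection \ref{sub:sampling} we prove that $\cF_h=\cF$ for all other $h$.

\subsection{Local Stability Along Typical Orbits}\label{sub:local}

For $x\in\cA$, let $E(x)$ be the space of vectors $a_0$ that extend to a solution $(a_t)_{t\le0}$ of the linearized dynamics with $\limsup_{t\to-\infty}|t|^{-1}\log|a_t|\le0$. Then $F(x)\in E(x)$. The map $D\Psi_t(x):E(x)\to E(\Psi_t(x))$ is a bijection, so it is defined for all $t\in\R$. For $a\in E(x)$ the function $t\mapsto D\Psi_t(x)a$ is analytic on $\R$.

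Let $\Omega$ be the countable group of eigenfrequencies of the flow on $L^2(\nu)$. The map $\Psi_h$ is ergodic unless $\omega h\in2\pi\Z$ for some $\omega\in\Omega\setminus\{0\}$; see \cite{PughShub}. We use the multiplicative ergodic theorem for compact injective cocycles in the following form \cite{Ruelle,LianLu,LianYoung}.

\begin{proposition}\label{prop:met}
Suppose that $\Psi=\Psi_h$ is ergodic. There are $p<\infty$ and $\kappa>0$ such that, for $\nu$-a.e.\ $x$, we have $\cH=E(x)\oplus S(x)$ and $\dim E(x)=p$. The space $E(x)$ is the sum of the Oseledets spaces with non-negative exponents. The projection $\Pi(x)$ onto $S(x)$ along $E(x)$ is strongly measurable and commutes with the cocycle. For each $\gamma>0$ there is an a.e.\ finite measurable function $K$ with
\begin{equation}\label{eq:tempered}
\|D\Psi^k(x_i)\Pi(x_i)\|\le K(x)e^{\gamma i}e^{-\kappa k},\qquad i,k\ge0 .
\end{equation}
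\end{proposition}

The spaces $E(x)$ and $S(x)$ do not depend on $h$. We call $h$ \emph{admissible} if $\Psi_h$ is ergodic and, for a.e.\ $x$, no non-zero $a\in E(x)$ has $PD\Psi^k(x)a=0$ for all $k\ge1$. In that case the increasing sets
\[
\cG_N=\Big\{x:\ |a|\le N\max_{1\le k\le N}|PD\Psi^k(x)a|\ \text{ for all }a\in E(x)\Big\}
\]
satisfy $\nu(\cG_N)\to1$. Taking $a=(I-\Pi(x))(z-x)$ and using \eqref{eq:taylor}, we obtain, for $x\in\cG_N$ and $z\in\cA$,
\begin{equation}\label{eq:window}
|z-x|\le C_N\Big(\max_{1\le k\le N}|P(z_k-x_k)|+|\Pi(x)(z-x)|+|z-x|^2\Big).
\end{equation}

\begin{lemma}\label{lem:local}
Let $h$ be admissible and put $n=n(\eta)=\lceil4\kappa^{-1}\log(1/\eta)\rceil$. For every $\delta>0$ there are $\rho,\eta_0>0$ and a compact set $\Gamma\subset\cA$ with $\nu(\Gamma)\ge1-\delta$ such that the following holds. If $0<\eta\le\eta_0$, $x\in\Gamma$, $z\in\cA$, $|z-x|\le\rho$ and $|P(z_j-x_j)|\le\eta$ for $1\le j\le n$, then
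\begin{equation}\label{eq:local}
|z_j-x_j|^2+|\Pi(x_j)(z_j-x_j)|\le\eta^{3/2},\qquad n/2\le j\le n .
\end{equation}
\end{lemma}

\begin{proof}
Let $L_0\ge2$ be a Lipschitz constant for $\Psi$ on $\cA$. Choose $\gamma>0$ with $\gamma(1+\kappa+2\log L_0)\le\kappa/40$, and put $\beta=\gamma\log L_0$. Then $e^{(\gamma+2\beta)n}\le C\eta^{-1/10}$.

Fix $N$ with $\nu(\cG_N)>0$. By the ergodic theorem, for a.e.\ $x$ there is $b(x)$ such that every $j\ge b(x)$ admits an integer $i\in[(1-\gamma)j,\,j-N]$ with $x_i\in\cG_N$. Choose a compact set $\Gamma$ of measure at least $1-\delta$ on which $K(x)\le K$ and $b(x)\le b$, for some constants $K$ and $b$.

Write $e_j=|z_j-x_j|$ and $s_j=\Pi(x_j)(z_j-x_j)$. We prove by induction on $j\le n$ that
\begin{equation}\label{eq:induction}
e_j\le B\big(\rho e^{-3\kappa j/4}+\eta e^{\beta j}\big),\qquad |s_j|\le(K+1)\rho e^{-\kappa j}+\eta^{7/4}.
\end{equation}
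The constant $B$ is fixed below, independently of $\rho$ and $\eta$. After that, $\rho$ and $\eta_0$ are taken small in terms of $B$.

Assume \eqref{eq:induction} for all indices smaller than $j$. We have $z_{i+1}-x_{i+1}=D\Psi(x_i)(z_i-x_i)+R_i$ with $|R_i|\le Ce_i^2$. Hence
\[
s_j=D\Psi^j(x)\Pi(x)(z-x)+\sum_{i<j}D\Psi^{j-1-i}(x_{i+1})\Pi(x_{i+1})R_i .
\]
By \eqref{eq:tempered} and $\gamma<\kappa/2$,
\[
|s_j|\le K\rho e^{-\kappa j}+CKB^2\big(\rho^2e^{-\kappa j}+\eta^2e^{(\gamma+2\beta)j}\big).
\]
Since $\eta^2e^{(\gamma+2\beta)j}\le C\eta^{19/10}$, the second bound in \eqref{eq:induction} follows for small $\rho$ and $\eta_0$.

If $j<b$, then $e_j\le L_0^j\rho$, and the first bound holds provided $B\ge(L_0e^\kappa)^b$. If $j\ge b$, choose $i\in[(1-\gamma)j,j-N]$ with $x_i\in\cG_N$. By the induction hypothesis $C_Ne_i\le1/2$ when $\rho$ and $\eta_0$ are small. So \eqref{eq:window} gives
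\[
e_i\le2C_N(\eta+|s_i|)\le C'(\rho e^{-\kappa i}+\eta),
\]
with $C'$ independent of $B$. Since $e_j\le e^{\beta j}e_i$ and $\kappa(1-\gamma)-\beta\ge3\kappa/4$, the first bound holds provided $B\ge C'$. This completes the induction.

For $n/2\le j\le n$ we have $e^{-\kappa j}\le\eta^2$ and $e^{\beta j}\le C\eta^{-1/20}$. Thus $e_j^2+|s_j|\le C\eta^{7/4}$, which gives \eqref{eq:local}.
\end{proof}

\subsection{Exceptional Observation Intervals}\label{sub:exc}

We start with a classical determinant argument.

\begin{lemma}\label{lem:vandermonde}
Let $W$ be a finite-dimensional space of real analytic functions $\R\to\R^m$. In each compact subset of $(0,\infty)$ there are only finitely many $h$ for which some non-zero $\varphi\in W$ vanishes at all the points $jh$, $j\ge1$.
\end{lemma}

\begin{proof}
Treating components separately, we may assume $m=1$. Choose a basis of $W$ with $\varphi_i(t)=t^{k_i}+O(t^{k_i+1})$ and $k_1<\dots<k_q$. As $h\to0$,
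\[
\det\big(\varphi_i(jh)\big)_{i,j\le q}=h^{k_1+\dots+k_q}\Big(\det\big(j^{k_i}\big)_{i,j\le q}+O(h)\Big).
\]
The generalized Vandermonde determinant on the right is non-zero. So the left side is an analytic function of $h$ that does not vanish identically.
\end{proof}

A \emph{section} is a measurable map $X$ with $X(x)\in E(x)$, considered modulo null sets. It is \emph{$\Psi_t$-invariant} if $D\Psi_t(x)X(x)=X(\Psi_t(x))$ a.e., and \emph{flow-invariant} if this holds for every $t$. For a section $Y$ with $PY\in L^2(\nu)$, define
\[
c_Y(t)=\int\langle PY(x),P\Psi_t(x)\rangle\,\nu(dx).
\]
This function is real analytic, by the uniform analyticity of orbits.

\begin{lemma}\label{lem:exc}
Suppose that detectability holds $\nu$-a.e. There is a countable set $\cE$ such that every $h\in(0,\infty)\setminus\cE$ has the following properties.
\begin{enumerate}
\item[(i)] $h$ is admissible.
\item[(ii)] Every $\Psi_h$-invariant section is flow-invariant.
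\item[(iii)] If $Y$ is flow-invariant, $PY\in L^2(\nu)$ and $c_Y(jh)=0$ for all $j\ge1$, then $c_Y\equiv0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Ergodicity of $\Psi_h$ fails for only countably many $h$. Let $B_h$ be the set of $x$ for which some non-zero $a\in E(x)$ has $PD\Psi_{jh}(x)a=0$ for all $j\ge1$. For a.e.\ $x$, detectability and $E(x)\cap S(x)=\{0\}$ show that $a\mapsto(t\mapsto PD\Psi_t(x)a)$ is injective on $E(x)$. By Lemma \ref{lem:vandermonde}, a.e.\ $x$ lies in $B_h$ for only finitely many $h$ in any compact interval.

Suppose that $\nu(B_h)>0$ for uncountably many $h$. Then there are distinct $h_1,h_2,\dots$ in a compact interval with $\inf_i\nu(B_{h_i})>0$. The set $\limsup_iB_{h_i}$ has positive measure, which is a contradiction.

(ii) Call a non-zero section $X$ of the complexified bundle an \emph{eigensection} with frequency $\omega\in\R$ if $D\Psi_tX=e^{\mathrm i\omega t}X\circ\Psi_t$ a.e., for every $t$. The pointwise rank of a finite family of eigensections is invariant under the flow, so it is a.e.\ constant. Choose a maximal family $X_1,\dots,X_k$ of a.e.\ linearly independent eigensections, with frequencies $\omega_1,\dots,\omega_k$. Here $k\le p$.

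Any eigensection $X$ can be written as $\sum c_lX_l$ with measurable coefficients. If its frequency is $\omega$, then $c_l\circ\Psi_t=e^{\mathrm i(\omega_l-\omega)t}c_l$. Hence $\omega_l-\omega\in\Omega$ for some $l$. It follows that the set $\Omega'$ of all frequencies of eigensections is countable. We exclude every $h$ such that $\omega h\in2\pi\Z$ for some non-zero $\omega\in\Omega\cup\Omega'$.

For the remaining $h$, let $\mathcal V_h$ be the space of $\Psi_h$-invariant sections. Expand its elements in a maximal a.e.\ independent subfamily, as above. The coefficients are $\Psi_h$-invariant, hence constant, so $\dim\mathcal V_h\le p$.

The formula $(U_tX)(\Psi_t(x))=D\Psi_t(x)X(x)$ defines a linear action of $\R$ on $\mathcal V_h$ with $U_h=I$. It is continuous: as $t\to0$, we have $D\Psi_t(x)X(x)\to X(x)$ pointwise, and $X\circ\Psi_{-t}\to X$ in measure by Lusin's theorem. A continuous finite-dimensional representation of a circle is diagonalizable over $\mathbb C$. Its eigenvectors are eigensections whose frequencies satisfy $\omega h\in2\pi\Z$. By the choice of $h$ these frequencies vanish, so $U_t=I$ for all $t$.

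(iii) The flow-invariant sections form a space of dimension at most $p$ that does not depend on $h$. Apply Lemma \ref{lem:vandermonde} to the corresponding space of functions $c_Y$.
\end{proof}

\subsection{The Sampling Theorem}\label{sub:sampling}

Let $\{m_x\}$ be the disintegration of $\nu$ over $\cF_h$. Thus $m_x$ is a function of the sequence $(Px_j)_{j\in\Z}$, and $m_{\Psi(x)}=\Psi_*m_x$ a.e. The relatively independent joining
\[
\lambda(du,dz)=\nu(du)\,m_u(dz)
\]
is symmetric and invariant under $\Psi\times\Psi$. A bounded Borel function $G$ is $\cF_h$-measurable if and only if $G(u)=G(z)$ for $\lambda$-a.e.\ $(u,z)$. The next lemma transfers the flow direction at $u$ to a direction at $z$.

\begin{lemma}\label{lem:lift}
Let $h$ be admissible. There is a measurable map $\xi(u,z)\in E(z)$, with $|\xi(u,z)|$ bounded by an a.e.\ finite function of $z$, such that
\begin{equation}\label{eq:xiinv}
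D\Psi(z)\xi(u,z)=\xi(u_1,z_1)\qquad\lambda\text{-a.e.}
\end{equation}
Moreover, for every analytic function $G$ on $\cH$ whose restriction to $\cA$ is $\cF_h$-measurable,
\begin{equation}\label{eq:lift}
DG(z)\xi(u,z)=LG(u)\qquad\lambda\text{-a.e.}
\end{equation}
\end{lemma}

\begin{proof}
Let $t>0$ be small and let $u\sim\nu$. Given $u$, draw $(z,z')$ from a coupling of $m_u$ and $m_{\Psi_t(u)}$ that is optimal for the Wasserstein distance $W_1$. The coupling can be chosen measurably in $u$ \cite[Corollary 5.22]{Villani}. Both $(u,z)$ and $(\Psi_t(u),z')$ have law $\lambda$. By Lusin's theorem applied to $x\mapsto m_x$,
\[
\E|z-z'|=\int W_1(m_u,m_{\Psi_t(u)})\,\nu(du)\longrightarrow0\qquad\text{as }t\to0 .
\]
Almost surely, for all $j$,
\[
|P(z'_j-z_j)|=|P(\Psi_t(u_j)-u_j)|\le\eta:=\big(1+\|P\|\max_{\cA}|F|\big)t .
\]
Let $n=n(\eta)$. Since $\delta$ is arbitrary in Lemma \ref{lem:local}, the event
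\[
A_t=\big\{|z_n'-z_n|^2+|\Pi(z_n)(z'_n-z_n)|\le\eta^{3/2}\big\}
\]
has probability tending to one.

Put $\zeta=t^{-1}(I-\Pi(z_n))(z_n'-z_n)\in E(z_n)$, and let $G$ be as in the statement. The pairs $(u_n,z_n)$ and $(\Psi_t(u_n),z'_n)$ both have law $\lambda$. Hence $G(z'_n)-G(z_n)=G(\Psi_t(u_n))-G(u_n)$ almost surely. Expanding both sides with \eqref{eq:taylor} gives
\begin{equation}\label{eq:approx}
DG(z_n)\zeta=LG(u_n)+O(t^{1/2})\qquad\text{on }A_t,
\end{equation}
with a deterministic constant depending on $G$.

For $z\in\cG_N$, the map $a\mapsto(PD\Psi^k(z)a)_{k=1}^N$ on $E(z)$ has a Moore--Penrose left inverse $J_N(z)$ of norm at most $N$. Define
\[
\xi_N(u,z)=J_N(z)\big(PF(u_k)\big)_{k=1}^N .
\]
Applying \eqref{eq:approx} to the functions $P\Psi^k$, $1\le k\le N$, shows that $\zeta=\xi_N(u_n,z_n)+O(t^{1/2})$ on $A_t\cap\{z_n\in\cG_N\}$. On the same event, therefore,
\[
DG(z_n)\xi_N(u_n,z_n)-LG(u_n)=O(t^{1/2}).
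\]
The left side is a fixed function of $(u_n,z_n)$, and the law of this pair is $\lambda$ for every $t$. Letting $t\to0$ proves \eqref{eq:lift} for $\xi_N$ on $\{z\in\cG_N\}$.

In particular $PD\Psi^k(z)\xi_N(u,z)=PF(u_k)$ for every $k\ge1$. By admissibility these equations have at most one solution in $E(z)$. So the $\xi_N$ agree a.e.\ where they are defined, and they determine $\xi$. The vector $D\Psi(z)\xi(u,z)$ solves the same equations at $(u_1,z_1)$, which gives \eqref{eq:xiinv}. The bound on $\xi$ follows from the boundedness of $PF$.
\end{proof}

In the next two proofs we use the analytic functions $G_k(u)=\partial_t^kP\Psi_t(u)|_{t=h}$ on $\cH$. They satisfy $LG_k=G_{k+1}$ on $\cA$, and $G_0$ is $\cF_h$-measurable.

\begin{theorem}\label{thm:sampling}
Let $\nu$ be ergodic and suppose that detectability holds $\nu$-a.e. Then every $h$ outside the countable set $\cE$ of Lemma \ref{lem:exc} is admissible and satisfies $\cF_h=\cF$.
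\end{theorem}

\begin{proof}
Put $X(z)=\int\xi(u,z)\,m_z(du)$. By \eqref{eq:xiinv} and the equivariance of $m_z$, this is a $\Psi_h$-invariant section. By Lemma \ref{lem:exc}(ii) it is flow-invariant. Averaging \eqref{eq:lift} over $u$ gives
\begin{equation}\label{eq:cond}
DG\,X=\E_\nu[LG\,|\,\cF_h]
\end{equation}
for every analytic $\cF_h$-measurable $G$.

We claim that the flow-invariant section $Y=F-X$ vanishes. Taking $G=P$ in \eqref{eq:cond} gives
\[
PY=PF-\E_\nu[PF\,|\,\cF_h].
\]
So $PY$ is bounded and orthogonal to $L^2(\cF_h)$. In particular $c_Y(jh)=0$ for all $j$, and Lemma \ref{lem:exc}(iii) gives $c_Y\equiv0$. Therefore
\[
0=c_Y'(0)=\int\langle PY,PF\rangle\,d\nu=\int|PY|^2\,d\nu .
\]
For a.e.\ $x$ it follows that $PD\Psi_t(x)Y(x)=PY(\Psi_t(x))=0$ for all rational $t>0$, and then for all $t>0$ by continuity. Detectability gives $Y(x)\in E(x)\cap S(x)=\{0\}$, which proves the claim.

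With $X=F$, equation \eqref{eq:cond} says that $LG$ is $\cF_h$-measurable whenever the analytic function $G$ is. By induction all the $G_k$ are $\cF_h$-measurable. For $\lambda$-a.e.\ $(u,z)$, the analytic functions $t\mapsto P\Psi_t(u)$ and $t\mapsto P\Psi_t(z)$ thus have the same Taylor series at $t=h$. They coincide, and so $\cF\subset\cF_h$.
\end{proof}

Under two further assumptions there are no exceptional intervals.

\begin{theorem}\label{thm:every}
Suppose in addition that $\nu$ is weakly mixing and not a point mass, and that its non-negative Lyapunov exponents are simple. Then every $h>0$ is admissible and satisfies $\cF_h=\cF$.
\end{theorem}

\begin{proof}
Every $\Psi_h$ is ergodic. The space $E(x)$ is a sum of flow-invariant Oseledets lines $E_i(x)$ with distinct exponents, and the line with exponent zero is $\R F(x)$. Let $g_i(x)$ be the norm of the restriction of $P$ to $E_i(x)$. Then $\int g_i\,d\nu>0$. Otherwise $PD\Psi_t(x)$ would vanish on $E_i(x)$ for all $t>0$ and a.e.\ $x$, contrary to detectability. In particular $\int|PF|^2d\nu>0$.

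Let $x$ be typical and let $a\in E(x)$ be non-zero. Let $E_i$ be the line with the largest exponent in which $a$ has a non-zero component. The angle between $D\Psi^j(x)a$ and $E_i(x_j)$ tends to zero. If $PD\Psi^j(x)a=0$ for all $j\ge1$, then $g_i(x_j)\to0$, which contradicts the ergodic theorem. So $h$ is admissible and Lemma \ref{lem:lift} applies.

By \eqref{eq:xiinv} and Poincar\'e recurrence, $|D\Psi^j(z)\xi(u,z)|$ does not tend to infinity, for $\lambda$-a.e.\ $(u,z)$. Hence $\xi(u,z)=c(u,z)F(z)$, with $c$ invariant under $\Psi\times\Psi$. Equation \eqref{eq:lift} becomes
\begin{equation}\label{eq:c}
LG(u)=c\,LG(z).
\end{equation}
Taking $G=P$ gives $|PF(u_j)|^2=c^2|PF(z_j)|^2$ for all $j$. The ergodic theorem then gives $c=\pm1$.

We shall use the fact that an analytic function $\varphi$ on $\cH$ is either zero $\nu$-a.e.\ or non-zero $\nu$-a.e. Indeed, its zeros along an orbit are isolated unless it vanishes on the whole orbit, and the fact follows from ergodicity and Fubini's theorem.

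We now show by induction that $G_k(u)=c^kG_k(z)$ $\lambda$-a.e. If this holds for an even $k$, then $G_k$ is $\cF_h$-measurable and \eqref{eq:c} gives the next step. Suppose that it holds for an odd $k$, and let $\varphi$ be a component of $G_k$. Then $\varphi^2$ is $\cF_h$-measurable. Applying \eqref{eq:c} to it and using $\varphi(u)=c\,\varphi(z)$, we get
\[
\varphi(z)\big(L\varphi(u)-L\varphi(z)\big)=0 .
\]
Either $\varphi\ne0$ a.e., or $\varphi=L\varphi=0$ a.e. In both cases $L\varphi(u)=L\varphi(z)$, as required.

By analyticity, $P\Psi_{h+t}(u)=P\Psi_{h+ct}(z)$ for all $t$. Where $c=-1$, the choice $t=h$ gives $Pz=Pu_2=Pz_2$. If this happens with positive probability, then $P\Psi_{2h}=P$ holds $\nu$-a.e., by the fact above. Then $P$ is a.e.\ constant, which contradicts $\int|PF|^2d\nu>0$. Thus $c=1$ a.e., and $\cF_h=\cF$.
\end{proof}

\section{Filter Accuracy}\label{sec:accuracy}

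We compare the signal with a sample from the posterior, a standard Bayesian device. Fix $j$. Let $v_0^*$ be drawn from the conditional law of $v_0$ given $Y_j$, conditionally independently of $v_0$. Put $v_i^*=\Psi^i(v_0^*)$ and $w_i^*=(y_i-Pv_i^*)/\epsilon$. Then $(v_0^*,w_1^*,\dots,w_j^*)$ has the same law as $(v_0,w_1,\dots,w_j)$, and
\begin{equation}\label{eq:replica}
P(v_i-v_i^*)=\epsilon(w_i^*-w_i),\qquad1\le i\le j .
\end{equation}
Moreover
\[
\E\,\mu_j\{v:|v-v_j|>r\}=\PP[|v_j-v_j^*|>r],\qquad\E|v_j-\widehat v_j|^2=\tfrac12\E|v_j-v_j^*|^2 .
\]
For any event $B$, the absorbing ball property gives
\begin{equation}\label{eq:bad}
\tfrac12\E\big[|v_j-v_j^*|^2\mathbf 1_B\big]\le2r_0\PP[B]+2e^{-r_1jh}\E|v_0|^2 .
\end{equation}

\subsection{Filter Accuracy for Signals with Ergodic Statistics}

\begin{theorem}\label{thm:main}
Let $\nu$ be an ergodic measure for which Assumption \ref{ass:obs} holds a.e. There is a countable set $\cE$, depending only on the semiflow, $P$ and $\nu$, such that the following holds for every $h\in(0,\infty)\setminus\cE$.
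\begin{enumerate}
\item Suppose that the law of $v_j$ converges weakly to $\nu$, as it does if $\mu_0=\nu$. Then
\begin{gather}
\lim_{M\to\infty}\ \limsup_{\epsilon\to0}\ \limsup_{j\to\infty}\ \E\,\mu_j\{v:|v-v_j|>M\epsilon\}=0,\label{eq:conc}\\
\lim_{\epsilon\to0}\ \limsup_{j\to\infty}\ \E|v_j-\widehat v_j|^2=0.\label{eq:mse}
\end{gather}
\item Suppose that $\mu_0$ is carried by the basin of $\nu$. Then \eqref{eq:conc} and \eqref{eq:mse} hold in time average, that is, with $\limsup_{j\to\infty}$ replaced by $\limsup_{J\to\infty}J^{-1}\sum_{j=1}^J$.
\end{enumerate}
If $\nu$ is weakly mixing and not a point mass, and its non-negative Lyapunov exponents are simple, then one can take $\cE=\emptyset$.
\end{theorem}

\begin{proof}
By Theorems \ref{thm:sampling} and \ref{thm:every} we may assume that $h$ is admissible and that $\cF_h=\cF$. Fix $\delta>0$ and $R\ge1$. Apply Lemma \ref{lem:finite} below with $\eta=\epsilon^{3/4}$, obtaining $N$, $M_0$, $\ell$ and $\Gamma_\eta$. Let $U\subset\cH$ be an open neighbourhood of $\Gamma_\eta$ such that every $u\in U$ admits $x\in\Gamma_\eta$ with $|u_i-x_i|\le\epsilon$ for $0\le i\le\ell$.

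For $j>\ell$, consider the event on which
\begin{itemize}
\item $v_{j-\ell}$ and $v^*_{j-\ell}$ both lie in $U$;
\item $|w_i|,|w_i^*|\le\epsilon^{-1/4}/4$ for $j-\ell\le i\le j$;
\item $|w_i|,|w_i^*|\le R$ for $j-N<i\le j$.
\end{itemize}
On this event, let $x,z\in\Gamma_\eta$ correspond to $v_{j-\ell}$ and $v_{j-\ell}^*$. By \eqref{eq:replica}, for small $\epsilon$ and $0\le i\le\ell$,
\[
|P(x_i-z_i)|\le\eta/2+2\|P\|\epsilon\le\eta .
\]
For the last $N$ indices the left side is at most $2(R+\|P\|)\epsilon$. Since $\eta^{3/2}\le\epsilon$, Lemma \ref{lem:finite} yields $|v_j-v_j^*|\le M\epsilon$, where $M=2+M_0(2R+2\|P\|+1)$. Chebyshev's inequality now gives
\begin{equation}\label{eq:prob}
\PP[|v_j-v_j^*|>M\epsilon]\le2\,\PP[v_{j-\ell}\notin U]+32(\ell+1)\epsilon^{1/2}+2NR^{-2}.
\end{equation}

In case 1, the portmanteau theorem gives $\limsup_j\PP[v_{j-\ell}\notin U]\le\delta$. The second term in \eqref{eq:prob} tends to zero with $\epsilon$, because $\ell=O(\log(1/\epsilon))$. Choosing $\delta$ small and then $R$ large proves \eqref{eq:conc}. Then \eqref{eq:mse} follows from \eqref{eq:bad}.

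In case 2 the same argument applies once we know that $J^{-1}\sum_{j\le J}\delta_{u_j}\to\nu$ for each $u$ in the basin. The orbit of $u$ is relatively compact. Any limit point $\nu'$ of these measures is $\Psi_h$-invariant and carried by $\cA$, and it satisfies
\[
h^{-1}\int_0^h(\Psi_s)_*\nu'\,ds=\nu .
\]
Since $\nu$ is ergodic for $\Psi_h$, it is extremal among $\Psi_h$-invariant measures. Thus $(\Psi_s)_*\nu'=\nu$ for a.e.\ $s$, and $\nu'=\nu$.
\end{proof}

It remains to prove the deterministic estimate used above. It converts the two-sided statement $\cF_h=\cF$ into a bound that uses past data only.

\begin{lemma}\label{lem:finite}
Suppose that $h$ is admissible, that $\cF_h=\cF$, and that observability holds $\nu$-a.e. For every $\delta>0$ there are $N$ and $M_0$ with the following property. For all small $\eta$ there are an integer $\ell=O(\log(1/\eta))$, $\ell\ge N$, and a compact set $\Gamma_\eta\subset\cA$ with $\nu(\Gamma_\eta)\ge1-\delta$, such that any $x,z\in\Gamma_\eta$ with $\max_{0\le i\le\ell}|P(x_i-z_i)|\le\eta$ satisfy
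\[
|x_\ell-z_\ell|\le M_0\Big(\max_{\ell-N<i\le\ell}|P(x_i-z_i)|+\eta^{3/2}\Big).
\]
\end{lemma}

\begin{proof}
Take $\Gamma$ and $\rho$ from Lemma \ref{lem:local}, with $\delta/3$ in place of $\delta$. The hypotheses imply that $\lambda$ is carried by the diagonal, so $m_x=\delta_x$ a.e. The map $x\mapsto(Px_j)_{j\in\Z}$ is therefore injective on a set of full measure, and hence on a compact set $\Gamma'$ of measure at least $1-\delta/3$. By compactness there are $q$ and $\eta_1>0$ such that
\[
x,z\in\Gamma',\quad\max_{|j|\le q}|P(x_j-z_j)|\le\eta_1\quad\Longrightarrow\quad|x-z|\le\rho .
\]
Choose $N$ and a compact set $\Gamma''\subset\cG_N$ of measure at least $1-\delta/3$. For $\eta\le\min(\eta_0,\eta_1)$ so small that $n(\eta)\ge\max(q,2N)$, put
\[
\ell=q+n(\eta),\qquad\Gamma_\eta=\{x\in\cA:\ x_q\in\Gamma\cap\Gamma',\ x_{\ell-N}\in\Gamma''\}.
\]
If $x,z$ are as in the statement, then $|x_q-z_q|\le\rho$. Lemma \ref{lem:local}, started at time $q$, gives \eqref{eq:local} at time $\ell-N$. Insert this in \eqref{eq:window} and propagate the resulting bound through $N$ steps of the Lipschitz map $\Psi$.
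\end{proof}

\begin{remark}
Observability is necessary. If it fails on every set of full measure, then $\sigma^2=\int|x-\E_\nu[x|\cF]|^2d\nu>0$. For $\mu_0=\nu$ we then have $\E|v_j-\widehat v_j|^2\ge\sigma^2$ for all $h$, $\epsilon$ and $j$.
\end{remark}

The prior may also be spread over several statistical regimes.

\begin{corollary}\label{cor:several}
Suppose that Assumption \ref{ass:obs} holds on $\cA$, and that $\mu_0$ is carried by the basins of countably many ergodic measures $\nu^1,\nu^2,\dots$. Then \eqref{eq:conc} and \eqref{eq:mse} hold in time average for all but countably many $h$.
\end{corollary}

\begin{proof}
By observability, distinct measures $\nu^i$ and $\nu^k$ give different laws to the path $t\mapsto P\Psi_t(x)$. So there are components $P^{(1)},\dots,P^{(r)}$ of $P$, possibly repeated, such that
\[
g(t_1,\dots,t_r)=\int\prod_{l=1}^rP^{(l)}\Psi_{t_l}(x)\,(\nu^i-\nu^k)(dx)
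\]
does not vanish identically. This function is analytic. Its lowest-order Taylor polynomial at the origin is non-zero at some $\mathbf n\in\Z^r$, so $h\mapsto g(h\mathbf n)$ has countably many zeros. Excluding these for all pairs $i\ne k$, the sequence $(Px_j)$ has a different law under each $\nu^i$. We also exclude the sets $\cE$ of all the $\nu^i$.

Let $I$ and $I^*$ be the indices of the basins containing $v_0$ and $v_0^*$. For each $r$, the empirical law of the blocks $(y_{j+1},\dots,y_{j+r})$ converges almost surely, by the law of large numbers conditionally on $v_0$. The limit is the law of $(Px_1,\dots,Px_r)$ under $\nu^I$, convolved with that of the noise. It determines the former law, which has compact support, because the characteristic function of the noise is non-zero near the origin.

Thus $I$ is a function of the whole observation sequence. By martingale convergence, $\PP[I\ne I^*]\to0$ as $j\to\infty$. Now discard all but finitely many indices, at the cost of a small probability, and use the proof of Theorem \ref{thm:main} on each event $\{I=I^*=i\}$.
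\end{proof}

\subsection{Mean-Square Accuracy for Arbitrary Priors}

In this subsection $\cH=\R^d$ and the semiflow is generated by an analytic vector field. We make no assumption on the statistics of the signal, so all invariant measures have to be treated at once.

\begin{theorem}\label{thm:ms}
Let $\Lambda\subset\cA$ be a compact invariant set on which Assumption \ref{ass:obs} holds. Suppose that the non-negative Lyapunov exponents of every ergodic measure on $\Lambda$ are simple, and that the equilibria in $\Lambda$ are hyperbolic. Then there is a closed countable set $\cE\subset(0,\infty)$ such that each $h\notin\cE$ admits a constant $c$ with
\begin{equation}\label{eq:ms}
\limsup_{j\to\infty}\E|v_j-\widehat v_j|^2\le c\,\epsilon^2 .
\end{equation}
This holds for every $\epsilon>0$ and every prior under which $\dist(v_j,\Lambda)\to0$ almost surely.
\end{theorem}

\begin{proof}
\emph{Step 1: invariant measures that the samples cannot see.} We apply Lemma \ref{lem:sard} below twice, and take $h$ outside the two resulting countable sets. A $\Psi_h$-ergodic measure on $\Lambda$ has the same Lyapunov spectrum as its average along the flow, and that average is ergodic for the flow. So, almost everywhere, a vector with non-positive exponent is the sum of a decaying vector and a multiple of $F$. It therefore has a bounded orbit.

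First take the product flow on $\R^d\times\R^d$ and $G(x,z)=P(x-z)$. The boundedness hypothesis of the lemma holds in each factor. By observability, every ergodic measure for $\Psi\times\Psi$ on $\Lambda\times\Lambda$ with $P(x-z)=0$ a.e.\ is carried by the diagonal.

Next take the flow $(x,a)\mapsto(\Psi_t(x),D\Psi_t(x)a/|D\Psi_t(x)a|)$ on $\R^d\times\mathbb S^{d-1}$ and $G(x,a)=Pa$. Suppose that an ergodic measure for its time-$h$ map, on $\Lambda\times\mathbb S^{d-1}$, satisfies
\begin{equation}\label{eq:forbidden}
Pa=0\ \text{ a.e.},\qquad\chi:=\int\log|D\Psi(x)a|\ge0 .
\end{equation}
By the ergodic theorem in both time directions, $a$ lies in the Oseledets space with exponent $\chi$, which is a line. The derivative of the lifted map is block triangular. Its exponents are those of the base together with the non-zero numbers $\chi'-\chi$, where $\chi'$ runs over the other exponents of the base. So its zero exponent is either absent, or simple and carried by the bounded generator of the lifted flow.

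Lemma \ref{lem:sard} therefore applies, and gives $PD\Psi_t(x)a=0$ for all $t\ge0$. This contradicts detectability. Hence no ergodic measure satisfies \eqref{eq:forbidden}.

\emph{Step 2: a squeezing inequality over several observations.} Define
\[
\mathcal B=\{(x,z,a)\in\Lambda\times\Lambda\times\mathbb S^{d-1}:\ x-z=|x-z|a\},\qquad A_j=\int_0^1D\Psi^j\big(z+s(x-z)\big)\,ds .
\]
On the compact set $\mathcal B$, the vector $A_ja$ equals $(x_j-z_j)/|x-z|$ if $x\ne z$, and $D\Psi^j(x)a$ if $x=z$. It is never zero. So $T(x,z,a)=(x_1,z_1,A_1a/|A_1a|)$ is a continuous map of $\mathcal B$ into itself. The quantity $\log|A_Na|$ is the $N$th Birkhoff sum of $\log|A_1a|$ under $T$.

We claim that there is $N$ such that $|A_Na|<1/4$ whenever $PA_ja=0$ for $1\le j\le N$. Otherwise, the empirical measures of the offending orbit segments accumulate on a $T$-invariant measure with $Pa=0$ a.e.\ and $\int\log|A_1a|\ge0$. Some ergodic component has the same two properties. By Step 1 it is carried by $\{x=z\}$. It then satisfies \eqref{eq:forbidden}, which is impossible.

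By compactness there is $C$ such that $|A_Na|<\frac12+C\max_{1\le j\le N}|PA_ja|$ on $\mathcal B$. This strict inequality persists near $\mathcal B$ and under small changes of $h$. So there is a bounded neighbourhood $U$ of $\Lambda$ with
\begin{equation}\label{eq:multi}
|x_N-z_N|\le\tfrac12|x-z|+C\max_{1\le j\le N}|P(x_j-z_j)|,\qquad x,z\in U .
\end{equation}
The set of $h$ for which the strict inequality holds, for some $N$ and $C$, is open. Its complement $\cE$ is countable.

\emph{Step 3: the filter.} Given $\delta>0$, choose $J$ such that $v_i\in U$ for all $i\ge J$ with probability at least $1-\delta$. The same then holds for $v_i^*$. When both events occur, iterate \eqref{eq:multi} $k=\lfloor(j-J)/N\rfloor$ times and use \eqref{eq:replica}:
\[
|v_j-v_j^*|\le2^{-k}\operatorname{diam}U+C\epsilon\sum_{l=0}^{k-1}2^{-l}\max_{j-(l+1)N<i\le j-lN}|w_i-w_i^*| .
\]
Each maximum has $L^2$ norm at most $2\sqrt N$. Together with \eqref{eq:bad} this gives
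\[
\limsup_{j\to\infty}\E|v_j-\widehat v_j|^2\le8C^2N\epsilon^2+4r_0\delta .
\]
Letting $\delta\to0$ completes the proof.
\end{proof}

The lemma used in Step 1 rests on the following idea. Changing $h$ moves the $j$th sampling time by an amount proportional to $j$, and no tangent vector can compensate for a linear drift.

\begin{lemma}\label{lem:sard}
Let $\phi_t$ be the forward complete flow of an analytic vector field on a second countable finite-dimensional analytic manifold $\mathcal M$. Let $G:\mathcal M\to\R^m$ be analytic. All but countably many $h>0$ have the following property. Let $\theta$ be a compactly supported ergodic measure for $\phi_h$ with $G=0$ $\theta$-a.e. Suppose that, $\theta$-a.e., every tangent vector with non-positive Lyapunov exponent has a bounded forward orbit. Then, for $\theta$-a.e.\ $z$, we have $G(\phi_t(z))=0$ for all $t\ge0$.
\end{lemma}

\begin{proof}
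Let $L$ denote differentiation along the vector field. Consider the countably many scalar components of the functions
\[
(z,h)\mapsto L^kG(\phi_{jh}(z)),\qquad j,k\ge0,
\]
on $\mathcal M\times(0,\infty)$. For each finite subfamily, the set on which its members vanish and have independent differentials is an analytic submanifold. An analytic function on such a manifold has countably many critical values \cite{Soucek}. We exclude the critical values of the coordinate $h$ on all these submanifolds.

We show by induction that $L^kG=0$ $\theta$-a.e.\ for every $k$. The conclusion then follows from analyticity in $t$. Assume the statement for $k$, and let $z$ be typical. The functions above with this value of $k$ all vanish at $(z,h)$.

The form $dh$ is not in the span of their differentials at that point. If it were, a finite independent subfamily would already contain it in its span, and $h$ would be an excluded critical value. So some tangent vector $(a,1)$ is annihilated by all these differentials. This means that
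\begin{equation}\label{eq:drift}
O_j(a):=D(L^kG)(z_j)\,D\phi_{jh}(z)a=-j\,L^{k+1}G(z_j),\qquad j\ge0,
\end{equation}
where $z_j=\phi_{jh}(z)$.

Write $a=a^++a^-$, where $a^+$ lies in the unstable Oseledets space $E^+(z)$ and $a^-$ has non-positive exponent. The sequence $O_j(a^-)$ is bounded, so $|O_j(a^+)|=O(j)$. Let
\[
W(z)=\{b\in E^+(z):\ O_j(b)=0\text{ for all }j\ge0\}.
\]
Then $D\phi_h(z)W(z)\subset W(z_1)$. The dimension of $W$ is non-decreasing along orbits and hence a.e.\ constant, so the inclusion is an equality. For some $N$ there is a set of positive measure on which
\[
\dist(b,W(z))\le N\max_{0\le i\le N}|O_i(b)|,\qquad b\in E^+(z).
\]
Along the times $j$ at which $z_j$ lies in this set,
\[
\dist(a^+,W(z))\le\big\|(D\phi_{jh}(z)|_{E^+(z)})^{-1}\big\|\cdot O(j)\longrightarrow0,
\]
because the norm decays exponentially. So $a^+\in W(z)$, and the left side of \eqref{eq:drift} is bounded. It follows that $L^{k+1}G(z_j)\to0$. By the ergodic theorem, $L^{k+1}G=0$ $\theta$-a.e.
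\end{proof}

\begin{remark}\label{rem:alias}
Assumption \ref{ass:obs} alone does not give accuracy for arbitrary priors. On $\mathbb C^2$ consider
\[
\dot z=\mathrm i(\operatorname{Re}\zeta)z+(1-|z|^2)z,\qquad\dot\zeta=(1-|\zeta|^2)\zeta,\qquad P(z,\zeta)=z .
\]
Assumption \ref{ass:dyn} holds. On the invariant set
\[
\Lambda=\{|z|=1,\ \zeta=e^{\mathrm i\vartheta},\ \pi/3\le\vartheta\le2\pi/3\}
\]
the observed path is $z(0)e^{\mathrm i\omega t}$, with $\omega=\cos\vartheta$. The path determines $z(0)$ and $\omega$. A perturbation that leaves it unchanged to first order is radial in $\zeta$, and decays. So Assumption \ref{ass:obs} holds on $\Lambda$.

Let $z(0)$ and $\omega\in[-\frac12,\frac12]$ be independent and uniform. For every $h>2\pi$, the frequencies $\omega$ and $\omega+2\pi/h$ both occur and give the same samples. The filtering error is then bounded below, uniformly in $\epsilon$ and $j$. This prior is invariant but not ergodic, and the zero exponent is double.
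\end{remark}

\section{Application to Relevant Models}\label{sec:models}

\subsection{Finite Dimensions (Lorenz '63 and '96 Models)}

Both models have polynomial vector fields and satisfy the absorbing ball inequality, after the usual shift of the third variable for Lorenz '63 \cite[Section 5.1]{SS}. So Assumption \ref{ass:dyn} holds. We denote coordinates by superscripts.

\subsubsection{Lorenz '63 Model}

Take the classical parameters $(10,8/3,28)$ and let $Pu=u^1$. The squeezing property holds for small $h$ \cite[Section 5.1.1]{SS}. By Lemma \ref{lem:squeeze}, Assumption \ref{ass:obs} holds on $\cA$.

By Tucker's theorem \cite{Tucker} the flow has a singular hyperbolic attractor $\Lambda$. Its tangent bundle splits into a uniformly contracted line and a plane that contains $F$ and on which area is uniformly expanded. Its only equilibrium is the origin, whose eigenvalues are real, distinct and non-zero. Every other ergodic measure on $\Lambda$ thus has one positive, one zero and one negative exponent. The attractor carries an SRB measure $\nu$ whose basin contains Lebesgue almost every point attracted to $\Lambda$ \cite{Tucker,APPV}, and $\nu$ is mixing \cite{AM}. Theorems \ref{thm:main} and \ref{thm:ms} give the following.

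\begin{theorem}
Consider the classical Lorenz system, observed through its first coordinate.
\begin{enumerate}
\item For every $h>0$, \eqref{eq:conc} and \eqref{eq:mse} hold when $\mu_0=\nu$. They hold in time average for every absolutely continuous prior carried by the points attracted to $\Lambda$.
\item For every $h$ outside a closed countable set, \eqref{eq:ms} holds for every prior carried by the points attracted to $\Lambda$.
\end{enumerate}
\end{theorem}

The exceptional set in the second statement contains every period of every periodic orbit in $\Lambda$, so it is unbounded. Indeed, such an orbit has two distinct points with the same first coordinate. If $h$ is a period and the prior is uniform on these two points, the data carry no information.

\subsubsection{Lorenz '96 Model}

The model is
\[
\dot u^i=u^{i-1}(u^{i+1}-u^{i-2})-u^i+f,\qquad i\in\Z/d\Z,\quad d\ge4 .
\]
When two thirds of the sites are observed as in \cite[Section 5.1.2]{SS}, Lemma \ref{lem:squeeze} shows that Theorem \ref{thm:main} applies to every ergodic measure. Far fewer sites suffice under a mild condition. The recursion in the next proof is the usual way of recovering the state from time derivatives; compare \cite{PJCB}.

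\begin{theorem}
Let $d\ge4$ and $f\in\R$ be arbitrary, and let $Pu=(u^1,u^2,u^3)$. Let $\nu$ be an ergodic measure that is not carried by a coordinate hyperplane. Then conclusions 1 and 2 of Theorem \ref{thm:main} hold for all but countably many $h>0$.
\end{theorem}

\begin{proof}
By ergodicity, no coordinate vanishes identically along the orbit of $\nu$-a.e.\ point. Let $x(t)$ be such an orbit. Suppose that another orbit $z(t)$ agrees with it at the sites $i-2$, $i-1$, $i$ for all $t$. The $i$th equation gives $x^{i-1}(x^{i+1}-z^{i+1})\equiv0$, so $x^{i+1}\equiv z^{i+1}$ by analyticity. Induction on $i$ proves observability.

Likewise, if a solution $a(t)$ of the linearized equation vanishes at these three sites, then $x^{i-1}a^{i+1}\equiv0$. By induction $a\equiv0$, which proves detectability.
\end{proof}

\subsection{Infinite Dimensions (Navier--Stokes Equation)}

Consider the incompressible Navier--Stokes equation on the two-dimensional torus, with positive viscosity and a time-independent, mean-zero forcing in $L^2$. Let $\cH$ be the space of mean-zero divergence-free fields in $H^1$, and let $A$ be the Stokes operator.

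The absorbing ball inequality and the compactness of $\Psi_t$ are classical \cite{Temam}. The nonlinearity is a bounded quadratic map from $\cH=D(A^{1/2})$ to $D(A^{-1/4})$. Hence the solution is jointly analytic in $t>0$ and in the initial condition \cite[Corollary 3.4.6]{Henry}. Injectivity of $\Psi_t$ and of $D\Psi_t(u)$ follows from analyticity in time and continuity at $t=0$. So Assumption \ref{ass:dyn} holds.

Let $P$ record the Fourier modes with $|k|^2\le\lambda_0$. There is a threshold $\lambda_\star$, depending only on the viscosity, the forcing and the torus, such that for $\lambda_0>\lambda_\star$ the inequality \eqref{eq:squeeze} holds for some small $h_0$. See \cite[Section 5.2]{SS}, which builds on \cite{HOT,Brett}. Lemma \ref{lem:squeeze}, Theorem \ref{thm:main} and Corollary \ref{cor:several} now give the following.

\begin{theorem}
Fix any viscosity, any forcing and any $\lambda_0>\lambda_\star$.
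\begin{enumerate}
\item For every ergodic measure $\nu$ and all but countably many $h>0$, the filter with prior $\nu$ satisfies \eqref{eq:conc} and \eqref{eq:mse} in the $H^1$ norm.
\item For every prior carried by the basins of countably many ergodic measures, and all but countably many $h>0$, the same conclusions hold in time average.
\end{enumerate}
In particular, the number of observed modes does not depend on $h$.
\end{theorem}

\section{Conclusions}\label{sec:conclusions}

We collect what has been shown and what remains open.
\begin{itemize}
\item For detectable analytic systems with ergodic statistics, small-noise concentration of the filter is decided by observability in continuous time. The observation interval matters only on a countable set. This holds in infinite dimensions and without hyperbolicity.
\item For the Lorenz attractor with its SRB measure no interval is exceptional. The mean-square bound of order $\epsilon^2$ holds for all priors in the basin of the attractor when $h$ lies outside a closed countable set.
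\item For general ergodic measures, and in particular for the Navier--Stokes equation at large $h$, we have proved the rate $\epsilon$ in probability and the convergence to zero of the mean-square error. We have not proved a mean-square bound of order $\epsilon^2$ in that generality.
\item The constants, and the noise level below which concentration sets in, depend on $h$ and are not quantified. Estimating them, and finding practical algorithms that match the true filter when observations are rare, are open problems.
\end{itemize}

\end{document}
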